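\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Fréchet Distances with Outliers for Time Series in Near-Quadratic Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Fréchet distance, shortcuts, edit distance, partial matching, time series}

\newtheorem{problem}[theorem]{Problem}
\newcommand{\dF}{d_{\mathrm F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\prv}{\operatorname{prev}}

\begin{document}
\maketitle

\begin{abstract}
The shortcut Fréchet distance, the Fréchet edit distance and the partial Fréchet similarity are three ways to make the continuous Fréchet distance tolerate outliers. All known exact algorithms for them are much slower than those for the Fréchet distance itself. For curves with $n$ edges, the shortcut distance is NP-hard in the plane, and the best decision algorithm for $k$ shortcuts takes $\Oh(kn^{2k+2}\log n)$ time. The edit distance takes between $\Oh(n^4)$ and $\Oh(n^7)$ time, depending on the permitted edits. The partial similarity takes $\Oh(n^3\log n)$ time, a bound from 2009.

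We determine the complexity of these problems for one-dimensional curves. Given time series with $n$ and $m$ edges and a distance threshold, we compute the minimum number of shortcuts, the minimum number of edits, and the partial similarity exactly, each in $\Oh(nm\log^2(n+m))$ time. Shortcuts may begin and end in the interior of edges, and inserted vertices may have any value. With one more logarithmic factor we compute the $k$-shortcut Fréchet distance for any $k$. Under the Orthogonal Vectors Hypothesis, these bounds are optimal up to subpolynomial factors for $n=m$.
\end{abstract}

\section{Introduction}
Whether two polygonal curves with $n$ and $m$ edges have \emph{Fréchet distance} at most $\delta$ can be decided in $\Oh(nm)$ time~\cite{AG95}. Since this distance is a maximum, one faulty measurement can determine its value. We consider three established remedies. One may replace parts of one curve by straight \emph{shortcuts}~\cite{DH13}. One may \emph{edit} one curve by deleting and inserting vertices~\cite{FNPR24}. Or one may match the curves only \emph{partially} and maximize the length of the portions that are within distance $\delta$~\cite{BBW09}.

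Each remedy adds an optimization over the curves or their parts, and it is natural to ask whether this must cost more than the matching itself. We answer this question for curves in $\mathbb R$, which we call \emph{time series}. Here the plain Fréchet distance already needs essentially quadratic time under the Orthogonal Vectors Hypothesis~\cite{BOS19}. We show that all three remedies cost only a polylogarithmic factor more.

\subparagraph*{Previous work: Shortcuts}
Driemel and Har-Peled~\cite{DH13} introduced the shortcut Fréchet distance. They gave approximation algorithms for the \emph{vertex-restricted} case, in which shortcuts join vertices. That case can be decided exactly in cubic time~\cite{FNPR24}. For unrestricted shortcuts, Buchin, Driemel and Speckmann~\cite{BDS14} proved NP-hardness in the plane and gave a $3$-approximate decision algorithm with running time $\Oh(n^3\log n)$. Conradi and Driemel~\cite{CD22} gave an exact decision algorithm for $k$ shortcuts in the plane with running time $\Oh(kn^{2k+2}\log n)$. Their $(3+\varepsilon)$-approximate decision algorithm takes $\Oh(kn^2\log^2n)$ time for fixed $\varepsilon$. To our knowledge, no exact polynomial-time algorithm was known for time series.

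\subparagraph*{Previous work: Edits and partial matchings}
Fox, Nayyeri, Perry and Raichel~\cite{FNPR24} defined the Fréchet edit distance; deletions were also studied by Buchin and Plätz~\cite{BP22}. If the edited curve has $n$ edges, the algorithms of Fox et al.\ take $\Oh(mn^3)$ time for deletions in any dimension. In the plane, they take $\Oh(nm^5)$ time for insertions and $\Oh((m+n)^3nm^3)$ time for both kinds of edits. For the discrete Fréchet distance, in contrast, they obtain quadratic time.

Buchin, Buchin and Wang~\cite{BBW09} compute the partial Fréchet similarity in $\Oh(nm(n+m)\log(nm))$ time under the $L_1$ and $L_\infty$ norms. De Carufel et al.~\cite{DGMSS14} showed that in the Euclidean plane it cannot be expressed by radicals, and gave an additive approximation. All of these algorithms apply to time series, and we are not aware of better exact bounds for that case.

\subparagraph*{Previous work: Time series}
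A time series is close to a segment only if it is nearly monotone~\cite{BDNP22}. Blank and Driemel~\cite{BD24} encoded this condition by \emph{forward and backward numbers}, which depend on one curve alone, and thereby reduced Fréchet range reporting to orthogonal range searching. We use a variant of their numbers in \cref{s:predicates}. Turning points at distance exactly $\delta$ from a vertex appear in the one-dimensional simplification algorithm of van de Kerkhof et al.~\cite{KKLMW19}. Our dynamic program, restricted to one edge, is related to the longest almost-increasing subsequence problem~\cite{Elm10}. Lazy updates of piecewise linear functions were used for run-length encoded strings by Clifford et al.~\cite{CGKMU19} and Boneh et al.~\cite{BGMW23}.

\subparagraph*{Our results}
Let $N=n+m$. \Cref{s:problems} defines the three problems and \cref{s:ds} provides the data structures. In \cref{s:lower} we record that the known quadratic lower bound for the Fréchet distance applies to each problem.

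\Cref{s:predicates} shows that the feasibility of a new edge is an orthogonal range condition on numbers computed separately for its two endpoints. \Cref{s:canonical} shows that $\Oh(nm)$ candidates suffice for the endpoints of shortcuts and for inserted vertices, and that each new candidate needs to be matched to only one place on the other curve.

In \cref{s:algorithm} we combine these facts. We compute the minimum number of shortcuts in $\Oh(nm\log^2N)$ time, and the $k$-shortcut Fréchet distance in $\Oh(nm\log^3N)$ time independently of $k$ (\cref{t:shortcut}). All three versions of the edit distance take $\Oh(nm\log^2N)$ time (\cref{t:edit}). In \cref{s:partial} we obtain the same bound for the partial similarity (\cref{t:partial}). There, the main point is that a row and a column of the free space diagram exchange only a constant number of values.

\section{Problem Definition}\label{s:problems}
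A \emph{time series} $T=\langle T_0,\dots,T_m\rangle$ is the function $T\colon[0,m]\to\mathbb R$ with $T(j)=T_j$ that is linear on each interval $[i-1,i]$. We call this interval \emph{edge} $i$, and write $T[a,b]$ for the restriction of $T$ to $[a,b]$. A \emph{$\delta$-matching} of two curves is a pair of continuous non-decreasing surjections from $[0,1]$ onto their domains under which the values of the curves always differ by at most $\delta$. The Fréchet distance $\dF$ is the least $\delta$ for which a $\delta$-matching exists; the minimum is attained~\cite{AG95}.

The input consists of a \emph{base} $B=\langle B_0,\dots,B_n\rangle$, a \emph{target} $T=\langle T_0,\dots,T_m\rangle$ with $n,m\ge1$, and a threshold $\delta\ge0$. Our algorithms are deterministic and run on a real RAM with comparisons and the four arithmetic operations.

\begin{problem}[Shortcuts]\label{p:shortcut}
A shortcut replaces a subcurve $B[s,s']$, for real $s\le s'$, by the segment $\langle B(s),B(s')\rangle$. Find the minimum number of shortcuts, on intervals with disjoint interiors, that turn $B$ into a curve $C$ with $\dF(C,T)\le\delta$.
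\end{problem}
The \emph{$k$-shortcut Fréchet distance} is the least $\delta$ for which $k$ shortcuts suffice. A shortcut within one edge has no effect, so $k=n$ gives the distance with an unbounded number of shortcuts.

\begin{problem}[Fréchet edit distance]\label{p:edit}
Find the minimum number of edits that turn $B$ into a curve $C$ with $\dF(C,T)\le\delta$. An edit deletes a vertex, or inserts a vertex of any value at any place in the sequence. One may allow only deletions, only insertions, or both.
\end{problem}
In both problems the answer is $\infty$ if no such curve exists.

\begin{problem}[Partial Fréchet similarity]\label{p:partial}
Parametrize $B$ and $T$ by arc length, over $[0,X]$ and $[0,Y]$. Call $(x,y)$ \emph{free} if $|B(x)-T(y)|\le\delta$. The \emph{gain} of a path that is non-decreasing in both coordinates is the $L_1$-length of its free part. Find the maximum gain of such a path from $(0,0)$ to $(X,Y)$.
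\end{problem}
This maximum exists. Parametrized by $x+y$, the paths are $1$-Lipschitz and form a compact set, and the gain is upper semicontinuous because the free set is closed.

\begin{example}
Let $B=\langle0,10,0\rangle$, $T=\langle0,5,0\rangle$ and $\delta=1$. Shortcuts between vertices produce only $B$ and $\langle0,0\rangle$, which both have distance $5$ from $T$. One unrestricted shortcut suffices, since it can cut off the peak of $B$ at any height in $[4,6]$. The edit distance with both kinds of edits is $2$, and the partial similarity is $22$.

Thus the solutions come in continuous families. In the plane, the choice made at one shortcut constrains the next, and the reachable positions can split into exponentially many pieces~\cite{BDS14,CD22}. We will see that on the line every new peak can be lowered until it reaches a vertex of $B$ or a height $T_j-\delta$. In the example, this height is $4$.
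\end{example}

\section{Data Structure Techniques}\label{s:ds}
We use three standard structures and build a fourth from them.

\subparagraph*{Orthogonal range minima.}
Weighted points of $\{1,\dots,m\}^2$ can be stored in a two-level segment tree whose nodes are allocated on demand. Inserting a point and finding the minimum weight in an axis-parallel rectangle take $\Oh(\log^2 N)$ time. An empty structure is created in constant time.

\subparagraph*{Min-plus arrays.}
Consider an array of $M$ vectors in $(\mathbb R\cup\{\infty\})^2$. A segment tree with lazy updates supports the following in $\Oh(\log M)$ time: change an entry, report the componentwise minimum of a range, and multiply all entries of a range by a $2\times2$ matrix over $(\min,+)$. Lazy updates are correct because these maps are closed under composition and commute with componentwise minima.

\subparagraph*{Upper hulls.}
An upper convex hull of $M$ points can be stored in a balanced tree so that the following take $\Oh(\log M)$ time: finding an extreme point, splitting at an abscissa, merging two hulls that are separated by a vertical line, and inserting a point~\cite{OvL81}. A map $(x,y)\mapsto(x+a,y+bx+c)$ is applied by leaving it pending at the root. We use path copying, so no operation destroys its arguments. If the line $y=ax+b$ is stored as the point $(a,b)$, the same structure represents upper envelopes of lines.

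\subparagraph*{Prefix maxima.}
Boneh et al.~\cite{BGMW23} support operations like the following on integer positions, in amortized polylogarithmic time. We need real positions and give a direct proof.

\begin{lemma}\label{l:prefix}
Let $f$ be a real function on a fixed set of $M$ real positions. After $\Oh(M\log M)$ preprocessing time, each operation in a sequence of $q$ operations of the following kinds takes $\Oh(\log^2(M+q))$ time. Here $I$ is a range of consecutive positions.
\begin{itemize}
\item $\textsc{Max}(I)$ returns $\max_{x\in I}f(x)$.
\item $\textsc{Add}(I,\ell)$ adds an affine function $\ell$ to $f$ on $I$.
\item $\textsc{Raise}(I,a)$ replaces $f(x)$ by $\max\{a,\max_{x'\in I,\,x'\le x}f(x')\}$ for all $x\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
We use a segment tree with lazy tags. For a node with range $I$, first position $x_l$ and last position $x_r$, define
\[
(W_cf)(x)=\max_{x'\in I,\,x'\le x}\bigl(f(x')+c(x-x')\bigr),\qquad W_{-\infty}f=f .
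\]
The operator $W_c$ commutes with maxima, and $W_cW_{c'}=W_{\max\{c,c'\}}$. A \emph{tag} $(\ell,c,G)$ stands for the map $f\mapsto\ell+\max\{W_cf,G\}$. Here $\ell$ is affine, and $G$ is the upper envelope of a possibly empty set of lines of slope at most $c$.

Each node stores a tag that is still to be applied to its children. It also stores the upper hull of the graph of its values, where only the tags of proper ancestors are ignored. From the hull we obtain $H(c)=\max_{x\in I}(f(x)-cx)$. We show that each of three primitives needs only a constant number of hull operations.

\emph{Composing tags.} Let $(\ell_2,c_2,G_2)$ be applied after $(\ell_1,c_1,G_1)$. If $c_2=-\infty$, we only add $\ell_2$ to $\ell_1$. Otherwise let $c$ be $c_2$ minus the slope of $\ell_1$. The composition is
\[
\bigl(\ell_1+\ell_2,\ \max\{c_1,c\},\ \max\{W_cG_1,\ G_2-\ell_1\}\bigr).
\]
On $I$, the function $W_cG_1$ is the envelope of the lines of $G_1$ with slope above $c$ and of the line with slope $c$ through $(x_l,G_1(x_l))$. All lines of $G_2-\ell_1$ have slope at most $c$. So one split, one merge and one insertion produce the new envelope, and its slopes are at most $\max\{c_1,c\}$.

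\emph{Applying a tag to a hull.} For $c=-\infty$ we only add $\ell$. Otherwise let $f'=\max\{W_cf,G\}\ge f$. We can compute
\[
f'(x_l)=\max\{f(x_l),G(x_l)\},\qquad f'(x_r)=\max\{cx_r+H(c),G(x_r)\}.
\]
Every point of the graph of $f'$ lies on a line of $G$, or on a ray of slope $c$ that goes right from a point of the graph of $f$. The lines are at most $f'$ at $x_l$ and $x_r$, and the rays are at most $f'$ at $x_r$. Hence the hull of $f'$ is obtained by inserting its two endpoints into the hull of $f$. We then add $\ell$.

\emph{Pushing a tag down.} The left child receives $(\ell,c,G)$. The right child receives the same tag, with the line $cx+H_{\mathrm{left}}(c)$ inserted into $G$ if $c$ is finite. Here $H_{\mathrm{left}}$ is evaluated before the left child is updated. Leaves keep no tags.

An operation pushes down the tags on two root-to-leaf paths and treats the $\Oh(\log M)$ nodes that partition its range from left to right. It then recomputes the hulls on the two paths by merging. \textsc{Max} evaluates $H(0)$, and \textsc{Add} applies $(\ell,-\infty,\emptyset)$. \textsc{Raise} applies $(0,0,\{y=a\})$ to a node and then replaces $a$ by the new maximum of that node.

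It remains to bound the size of the envelopes. Count the distinct finite numbers among $c$ and the slopes of $G$. This count is subadditive under composition and does not grow when a tag is handed to a child. It is therefore at most the number of \textsc{Raise} operations that the tag represents. Thus every envelope has at most $q$ lines, and every hull operation takes $\Oh(\log(M+q))$ time.
\end{proof}

\section{Lower Bounds}\label{s:lower}
The \emph{Orthogonal Vectors Hypothesis} (OVH) states that for no $\varepsilon>0$ can one decide in time $\nu^{2-\varepsilon}d^{\Oh(1)}$ whether two sets of $\nu$ vectors in $\{0,1\}^d$ contain an orthogonal pair. Buchin, Ophelders and Speckmann~\cite{BOS19} transform such an instance in time $\nu d^{\Oh(1)}$ into two time series. Their Fréchet distance is at most $1$ if an orthogonal pair exists, and at least $3$ otherwise.

\begin{corollary}\label{c:lower}
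Under OVH, for $n=m$ and any $\varepsilon>0$, none of Problems~\ref{p:shortcut}, \ref{p:edit} and~\ref{p:partial} can be solved in $\Oh(n^{2-\varepsilon})$ time. The same holds for the $k$-shortcut Fréchet distance when $k$ is part of the input.
\end{corollary}
\begin{proof}
The answer to the first two problems is $0$ exactly if $\dF(B,T)\le\delta$. A path of gain $X+Y$ is free everywhere, since the free set is closed. So the answer to the third problem is $X+Y$ exactly if $\dF(B,T)\le\delta$. For the last claim take $k=0$.
\end{proof}

\section{Predicates for a Single Edge}\label{s:predicates}
For a value $p$ and an edge $i$ of $T$, define the possibly empty interval
\[
I(p,i)=\{t\in[i-1,i] : |T(t)-p|\le\delta\}.
\]
We call $T_i,\dots,T_{j-1}$ \emph{almost increasing} if $T_k-T_l\le2\delta$ whenever $i\le k\le l<j$. It is \emph{almost decreasing} if $T_l-T_k\le2\delta$ for these indices. The next lemma is a form of the characterizations in~\cite{BD24,BDNP22}. We state it without a condition on the order of $p$ and $p'$, so that no inequality involves both values.

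\begin{lemma}\label{l:segment}
Let $i\le j$, $t\in I(p,i)$, $t'\in I(p',j)$ and $t\le t'$. Then $\dF(T[t,t'],\langle p,p'\rangle)\le\delta$ if and only if one of the following holds.
\begin{description}
\item[$(+)$] $T_i,\dots,T_{j-1}$ is almost increasing, and $p-\delta\le T_k\le p'+\delta$ for $i\le k<j$.
\item[$(-)$] $T_i,\dots,T_{j-1}$ is almost decreasing, and $p'-\delta\le T_k\le p+\delta$ for $i\le k<j$.
\end{description}
For $i=j$ both conditions are vacuously true.
\end{lemma}
\begin{proof}
Suppose that a $\delta$-matching exists and that $p\le p'$. It assigns to $T_i,\dots,T_{j-1}$ values $p\le z_i\le\dots\le z_{j-1}\le p'$ with $|z_k-T_k|\le\delta$. This implies $(+)$. For $p\ge p'$ we obtain $(-)$ in the same way.

For the converse, assume $(+)$ by symmetry. If $p\le p'$, let $z_k=\max\{p,T_i-\delta,\dots,T_k-\delta\}$. These values are non-decreasing, lie in $[p,p']$ and satisfy $|z_k-T_k|\le\delta$. If $p>p'$, let $z_k=p$ for all $k$. Then $p-\delta\le T_k<p+\delta$. In both cases we match $t,i,\dots,j-1,t'$ to $p,z_i,\dots,z_{j-1},p'$ and interpolate linearly. The result is a $\delta$-matching.
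\end{proof}

The following numbers extend the forward and backward numbers of~\cite{BD24} by a bound on the values.

\begin{definition}
Let $\nxt^+(p,i)$ be the largest $j\in\{i,\dots,m\}$ such that $T_i,\dots,T_{j-1}$ is almost increasing and has no value below $p-\delta$. Let $\prv^+(p',j)$ be the smallest $i\in\{1,\dots,j\}$ such that $T_i,\dots,T_{j-1}$ is almost increasing and has no value above $p'+\delta$. The numbers $\nxt^-$ and $\prv^-$ are obtained by negating all values. For $i<j$, the pairs $(p,i)$ and $(p',j)$ are \emph{compatible} if, for one of the two signs,
\begin{equation}\label{e:box}
\bigl(i,\ \nxt^\pm(p,i)\bigr)\in[\prv^\pm(p',j),\ j-1]\times[j,\ m].
\end{equation}
\end{definition}

\begin{lemma}\label{l:numbers}
For $i<j$, the pairs $(p,i)$ and $(p',j)$ are compatible if and only if $(+)$ or $(-)$ holds. After $\Oh(m)$ preprocessing time, each of the four numbers can be computed in $\Oh(\log^2N)$ time.
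\end{lemma}
\begin{proof}
The conditions in the definition pass to contiguous subsequences. This proves the first claim, and it allows binary search for each number. To test a range of vertices in $\Oh(\log N)$ time, we use a segment tree whose nodes store the minimum, the maximum, the largest drop and the largest rise of their range.
\end{proof}

\section{Canonical Solutions}\label{s:canonical}
An \emph{alignment} of $C=\langle p_0,\dots,p_r\rangle$, where $r\ge1$, is a sequence $0=t_0\le\dots\le t_r=m$ with $\dF(T[t_{h-1},t_h],\langle p_{h-1},p_h\rangle)\le\delta$ for all $h$. An alignment exists exactly if $\dF(C,T)\le\delta$. We say that vertex $h$ is \emph{anchored at $j$} if $t_h=j$ is an integer and $p_h\in\{T_j-\delta,T_j+\delta\}$.

An interior vertex is a \emph{peak} if it is strictly larger than both neighbors, and a \emph{valley} if it is strictly smaller. Any other interior vertex can be removed without changing the curve, up to parametrization. The next lemma applies symmetrically to valleys.

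\begin{lemma}\label{l:lower}
Let $h$ be a peak of a curve with alignment $t_0,\dots,t_r$. Let $\mu$ be the maximum of $T$ on $[t_{h-1},t_{h+1}]$, and let $z_0=\max\{p_{h-1},p_{h+1},\mu-\delta\}$. Then $z_0\le p_h$. If $p_h$ is replaced by any $z\in[z_0,p_h]$, the new curve has an alignment that differs only in $t_h$. If $z=z_0$ and $h$ is still a peak, we can choose $t_h$ to be an integer $j$ with $z=T_j-\delta$.
\end{lemma}
\begin{proof}
Concatenate the matchings of the two edges at $h$. This gives a non-decreasing surjection $\tau\colon[0,1]\to[t_{h-1},t_{h+1}]$ and a continuous function $g$ with $|g-T\circ\tau|\le\delta$. The function $g$ rises from $p_{h-1}$ to $p_h$ and then falls to $p_{h+1}$. In particular $p_h\ge\mu-\delta$, so $z_0\le p_h$.

The function $\min\{g,z\}$ parametrizes $\langle p_{h-1},z,p_{h+1}\rangle$. Wherever it differs from $g$, we have
\[
T\circ\tau-\delta\le\mu-\delta\le z<g\le T\circ\tau+\delta .
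\]
So we still have a $\delta$-matching, and we may set $t_h=\tau(x)$ for any $x$ with $g(x)\ge z$.

Now let $z=z_0>\max\{p_{h-1},p_{h+1}\}$. Then $z=\mu-\delta$ and $T(t_{h\pm1})\le p_{h\pm1}+\delta<\mu$. Hence $\mu=T_j$ for an integer $j$ between $t_{h-1}$ and $t_{h+1}$. Any $x$ with $\tau(x)=j$ satisfies $g(x)\ge\mu-\delta=z$, so we may set $t_h=j$.
\end{proof}

We describe a curve with shortcuts by a \emph{route} $0=s_0\le\dots\le s_r=n$. Its curve is $\langle B(s_0),\dots,B(s_r)\rangle$. A step from $s_{h-1}$ to $s_h$ is a \emph{jump} if an integer lies strictly between the two. Every other step follows an edge of $B$, so a route with $k$ jumps gives a curve with $k$ shortcuts. Conversely, the endpoints of $k$ shortcuts and the remaining vertices of $B$ form a route with at most $k$ jumps. A route is \emph{feasible} if its curve has an alignment.

\begin{lemma}\label{l:route}
If there is a feasible route, then there is one with the minimum number of jumps that is strictly increasing and has an alignment in which every vertex $h$ with $s_h\notin\mathbb Z$ is anchored.
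\end{lemma}
\begin{proof}
Call a feasible route \emph{minimal} if it has the fewest jumps and, subject to this, the fewest steps. A minimal route is strictly increasing. Removing a parameter $s_h\notin\mathbb Z$ does not increase the number of jumps, since an integer in $(s_{h-1},s_{h+1})$ lies in $(s_{h-1},s_h)$ or in $(s_h,s_{h+1})$. Hence, in a minimal route, every non-integer parameter is a peak or a valley.

Take a minimal route with an alignment. Let $s_h\notin\mathbb Z$, and assume by symmetry that $h$ is a peak. Move $s_h$ along its edge in a direction in which $B$ does not increase. Stop as soon as $s_h$ is an integer or $B(s_h)$ equals the value $z_0$ of \cref{l:lower}. Before the stop we have $B(s_h)>z_0\ge B(s_{h\pm1})$, so $s_h$ does not pass its neighbors. Neither of the two adjacent open intervals gains an integer, so no jump is created. By \cref{l:lower} the new route is feasible, and therefore it is again minimal.

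If $s_h$ is still not an integer, then $B(s_h)=z_0$, and $h$ is still a peak by minimality. So \cref{l:lower} anchors it. We have changed only $s_h$ and $t_h$. Treating the non-integer parameters one after the other proves the lemma.
\end{proof}

An edited curve consists of a subsequence of the vertices of $B$ and of inserted vertices. Its number of edits is the number of missing vertices plus the number of inserted ones.

\begin{lemma}\label{l:edit}
Suppose that Problem~\ref{p:edit} has an optimal solution with at least two vertices. Then it has one with an alignment in which every inserted vertex is anchored, and in which consecutive inserted vertices are anchored at different integers.
\end{lemma}
\begin{proof}
Take such a solution with an alignment. Suppose that $p_0$ is inserted. By \cref{l:segment}, the first edge satisfies $(+)$ or $(-)$. In the first case we lower $p_0$ to $T_0-\delta$, and otherwise we raise it to $T_0+\delta$. The condition remains true, and the vertex is anchored at $0$. We treat an inserted last vertex symmetrically.

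In an optimal solution every inserted interior vertex is a peak or a valley, since it could otherwise be omitted. We treat these vertices one after the other. We lower a peak to the value $z_0$ of \cref{l:lower}. The solution remains optimal, so the vertex remains a peak, and it can be anchored at some $j$ with value $T_j-\delta$. Valleys are symmetric. These changes preserve the order of any two consecutive values.

Finally, suppose that two consecutive inserted vertices are anchored at the same $j$. Since $m\ge1$, one of them is interior, say a peak with value $T_j-\delta$. The other has value at least $T_j-\delta$, which is a contradiction.
\end{proof}

\section{Algorithms for Shortcuts and Edits}\label{s:algorithm}
We reduce both problems to the following selection problem. We are given a penalty $\sigma\ge0$ and a list of \emph{sites} $1,\dots,K$ with $K=\Oh(nm)$. Site $u$ has a value $v_u$ and a real weight $\kappa_u$. Exactly $n+1$ sites are \emph{marked}, and they \emph{admit} every edge of $T$. Every other site admits one specified edge. So there are $\Oh(nm)$ pairs of a site and an admitted edge.

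A \emph{placement} is a sequence of triples $(u_h,i_h,t_h)$, $h=0,\dots,r$, such that
\begin{itemize}
\item $u_0<\dots<u_r$, $1=i_0\le\dots\le i_r$ and $0=t_0\le\dots\le t_r$,
\item site $u_h$ admits edge $i_h$, and $t_h\in I(v_{u_h},i_h)$, and
\item if $i_{h-1}<i_h$, then $(v_{u_{h-1}},i_{h-1})$ and $(v_{u_h},i_h)$ are compatible.
\end{itemize}
It is \emph{complete} if $i_r=m$ and $m\in I(v_{u_r},m)$. Let $c(u,w)=\sigma$ if a marked site lies strictly between $u$ and $w$, and let $c(u,w)=0$ otherwise. The \emph{cost} of a placement is $\sum_h\kappa_{u_h}+\sum_{h\ge1}c(u_{h-1},u_h)$. \Cref{l:segment,l:numbers} give the following.

\begin{lemma}\label{l:placement}
The values of a complete placement form a curve within Fréchet distance $\delta$ of $T$. Conversely, let the values of sites $u_0<\dots<u_r$ have an alignment $t_0,\dots,t_r$, and let each $u_h$ admit the edge $i_h=\max\{1,\lceil t_h\rceil\}$. Then the triples $(u_h,i_h,t_h)$ form a complete placement.
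\end{lemma}

\subparagraph*{The recurrence.}
Let $\lambda_h$ be the left endpoint of $I(v_{u_h},i_h)$. A placement is \emph{tight} if $t_h=\max\{t_{h-1},\lambda_h\}$ whenever $i_{h-1}=i_h$, and $t_h=\lambda_h$ for all other $h$. Redefining the $t_h$ by these rules only decreases them, keeps them in their intervals and keeps them ordered. Compatibility does not depend on the $t_h$. So every placement can be made tight at the same cost.

Let $\Theta_i$ be the set of left endpoints of the non-empty intervals $I(v_u,i)$, over all sites $u$ that admit $i$. In a tight placement, $t_h\in\Theta_{i_h}$. For $t\in\Theta_i$, let $D(w,i,t)$ be the minimum cost of a tight placement that ends with $(w,i,t)$, or $\infty$ if there is none. Let $D^*(w,i)=\min_tD(w,i,t)$.

Suppose that $w$ admits $j$ and $I(v_w,j)=[\lambda,\rho]$. Distinguishing the possible preceding triples gives
\begin{align}
D(w,j,t)&=\kappa_w+\min_{u<w}\bigl(D(u,j,t)+c(u,w)\bigr)\qquad\text{for }\lambda<t\le\rho,\label{e:inner}\\
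D(w,j,\lambda)&=\kappa_w+\min\{E_0,E_1,E_2\}.\label{e:left}
\end{align}
Here $E_0=0$ if $j=1$ and $\lambda=0$, and $E_0=\infty$ otherwise. The other two terms are
\[
E_1=\min_{u<w,\ t\le\lambda}\bigl(D(u,j,t)+c(u,w)\bigr),\qquad
E_2=\min_{u<w,\ i<j}\bigl(D^*(u,i)+c(u,w)\bigr),
\]
where the last minimum is restricted to pairs $(v_u,i)$ that are compatible with $(v_w,j)$.

\begin{lemma}\label{l:select}
The minimum cost of a complete placement can be computed in $\Oh(nm\log^2N)$ time.
\end{lemma}
\begin{proof}
We process the sites in order. When $w$ is the next site, call $u<w$ \emph{recent} if no marked site lies strictly between $u$ and $w$. Since $\sigma\ge0$, any numbers $d_u$ satisfy
\begin{equation}\label{e:recent}
\min_{u<w}\bigl(d_u+c(u,w)\bigr)=\min\Bigl\{\sigma+\min_{u<w}d_u,\ \min_{u\text{ recent}}d_u\Bigr\}.
\end{equation}
We maintain the following structures.
\begin{itemize}
\item For each edge $i$, a min-plus array indexed by $\Theta_i$. Its entry at $t$ is $(A_i[t],R_i[t])$. Here $A_i[t]$ is the minimum of $D(u,i,t)$ over all $u<w$, and $R_i[t]$ is the minimum over the recent $u$.
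\item For each sign, two structures for orthogonal range minima. They contain the points $(i,\nxt^\pm(v_u,i))$ with weights $D^*(u,i)$, one for all $u<w$ and one for the recent $u$.
\end{itemize}

\emph{Queries.} Consider each edge $j$ that $w$ admits and for which $I(v_w,j)=[\lambda,\rho]$ is non-empty. By~\eqref{e:recent}, one prefix query in array $j$ gives $E_1$. By~\eqref{e:box} and~\eqref{e:recent}, four rectangle queries give $E_2$. This determines $D(w,j,\lambda)$. By~\eqref{e:inner},
\[
D(w,j,t)=\min\{\kappa_w+\sigma+A_j[t],\ \kappa_w+R_j[t]\}\qquad\text{for }\lambda<t\le\rho .
\]
So one more range query gives $D^*(w,j)$.

\emph{Updates.} We perform these after all queries for $w$. The new value of $A_j[t]$ is $\min\{A_j[t],D(w,j,t)\}$. The new value of $R_j[t]$ is $D(w,j,t)$ if $w$ is marked, and $\min\{R_j[t],D(w,j,t)\}$ otherwise. On $(\lambda,\rho]$ this is multiplication by one min-plus matrix. At $\lambda$ we change a single entry.

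Everywhere else $D(w,j,t)=\infty$. So nothing else changes if $w$ is unmarked. If $w$ is marked, we set the remaining components $R_j[t]$ to $\infty$, which takes at most two matrix updates in each of the $m$ arrays. In that case we also replace the two range-minimum structures for recent sites by empty ones. Finally, we insert the points of $w$ into all four structures.

Every pair of a site and an admitted edge causes $\Oh(1)$ data structure operations and $\Oh(1)$ uses of \cref{l:numbers}. The sets $\Theta_i$ have total size $\Oh(nm)$ and are sorted in advance. This gives the time bound. The answer is the minimum of $D^*(w,m)$ over the sites $w$ that admit edge $m$ and satisfy $m\in I(v_w,m)$.
\end{proof}

\begin{theorem}\label{t:shortcut}
For time series, the minimum number of shortcuts can be computed in $\Oh(nm\log^2N)$ time. For every $k$, the $k$-shortcut Fréchet distance can be computed exactly in $\Oh(nm\log^3N)$ time. Both bounds also hold for vertex-restricted shortcuts.
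\end{theorem}
\begin{proof}
We remove edges of length zero from $B$. If only one point remains, the problem is trivial. Otherwise, we create a marked site with value $B(s)$ for each $s\in\{0,\dots,n\}$. For each edge of $B$, each $j\in\{0,\dots,m\}$ and each sign, there is at most one $s$ in the interior of the edge with $B(s)=T_j\pm\delta$. If it exists, we create an unmarked site with this value that admits edge $\max\{1,j\}$.

We sort the sites by $s$ and break ties by $j$ and the sign. We set $\sigma=1$. The first and the last site get weight $-K$, and all others get weight $0$. The penalties of a placement sum to less than $K$. So an optimal complete placement uses both of these sites whenever this is possible, and it does so exactly if its cost is below $-K$.

By \cref{l:placement}, a complete placement that uses both sites gives a feasible route. Its cost is the number of jumps minus $2K$. Conversely, the route of \cref{l:route} consists of sites that admit the required edges, so it gives such a placement. The first claim now follows from \cref{l:select}. For vertex-restricted shortcuts we omit the unmarked sites.

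For the second claim, let $\delta^*$ be the $k$-shortcut Fréchet distance. It is attained, because the $2k$ endpoints range over a compact set and the curve depends continuously on them. Let $S$ be the set of vertex values of $B$ and $T$, and let
\[
\Lambda=\{\,|x-y|/a : x,y\in S,\ a\in\{1,2,3,4\}\,\}.
\]
Every site value has the form $x+a\delta$ with $x\in S$ and $a\in\{-1,0,1\}$. Hence comparisons among the numbers $x+a\delta$ with $a\in\{-2,\dots,2\}$ determine all of the following: which sites exist and in which order, which intervals $I(v_u,i)$ are non-empty, how their endpoints and those of the edges are ordered, and which pairs are compatible. These data determine the optimal cost.

The comparisons change only at elements of $\Lambda$, and $0\in\Lambda$. If $\delta^*\notin\Lambda$, a slightly smaller threshold would therefore also be feasible with $k$ shortcuts. So $\delta^*\in\Lambda$. Once $S$ is sorted, a difference $x-y$ of given rank can be selected in $\Oh(N)$ time~\cite{FJ84}. One binary search for each of the four denominators finds $\delta^*$ with $\Oh(\log N)$ calls to the first algorithm.
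\end{proof}

\begin{theorem}\label{t:edit}
The continuous Fréchet edit distance of two time series can be computed in $\Oh(nm\log^2N)$ time, for deletions, for insertions, and for both.
\end{theorem}
\begin{proof}
First allow both kinds of edits. The vertices of $B$ are the marked sites and have weight $-1$. There are $n+2$ gaps before, between and after them. Into each gap we put, in the order $j=0,\dots,m$, two unmarked sites with values $T_j-\delta$ and $T_j+\delta$. They have weight $1$ and admit edge $\max\{1,j\}$. We set $\sigma=0$.

By \cref{l:placement}, a complete placement of cost $\gamma$ gives a feasible curve with $n+1+\gamma$ edits. Conversely, the solution of \cref{l:edit} gives a complete placement, because the anchors within each gap are strictly increasing. It remains to consider solutions with a single vertex $p$. Such a curve is feasible exactly if $\max T-\delta\le p\le\min T+\delta$, so the best one is found in $\Oh(N)$ time. We return the smaller of the two answers.

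For deletions only, we omit the unmarked sites. For insertions only, we give the marked sites weight $-K$. There are fewer than $K$ unmarked sites, so an optimal placement uses all marked sites whenever this is possible. Its cost then determines the number of insertions. Otherwise the answer is $\infty$.
\end{proof}

\section{Algorithm for the Partial Similarity}\label{s:partial}
In this section both curves are parametrized by arc length, and edges of length zero are removed. We may assume that neither curve is a point. The lines through the vertices divide $[0,X]\times[0,Y]$ into \emph{cells}, with one column for each edge of $B$ and one row for each edge of $T$. Points are compared coordinatewise. Let $V(z)$ be the maximum gain of a path from the origin to $z$. This function is non-decreasing.

We first show that the gain within a cell separates into a term for the start and a term for the end.

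\begin{lemma}\label{l:separable}
For every cell there are continuous functions $\alpha$ and $\beta$ such that, for all points $u\le z$ of the cell, the maximum gain from $u$ to $z$ is $\max\{0,\beta(z)-\alpha(u)\}$. If the box spanned by $u$ and $z$ contains a free point, then $\beta(z)\ge\alpha(u)$. On each side of the cell, both functions have at most three affine pieces, with breakpoints only where $|B(x)-T(y)|=\delta$.
\end{lemma}
\begin{proof}
If the two edges have opposite directions, the free points of the cell are those in a strip $c_1\le x+y\le c_2$. All paths from $u$ to $z$ then have the same gain, and we take $\alpha(x,y)=\beta(x,y)=\min\{c_2,\max\{c_1,x+y\}\}$.

If the edges have the same direction, the strip has the form $c_1\le x-y\le c_2$. The least point of the strip that is at least $(x,y)$, and the greatest one that is at most $(x,y)$, are
\begin{align*}
e(x,y)&=(\max\{x,y+c_1\},\ \max\{y,x-c_2\}),\\
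o(x,y)&=(\min\{x,y+c_2\},\ \min\{y,x-c_1\}).
\end{align*}
Let $\alpha$ and $\beta$ be the coordinate sums of $e$ and $o$.

Suppose that the box meets the strip. Then $u\le e(u)\le o(z)\le z$, and all free points of the box lie between $e(u)$ and $o(z)$. So no path gains more than $\beta(z)-\alpha(u)$. The polygonal path through these four points gains that much.

Otherwise the box lies on one side of the strip, say $x_u-y_z>c_2$. Then $e(u)=(x_u,x_u-c_2)$ and $o(z)=(y_z+c_2,y_z)$. Hence $\beta(z)<\alpha(u)$, and the formula correctly gives $0$. The claim about breakpoints can be read from the definitions.
\end{proof}

Consider a cell $[x_0,x_1]\times[y_0,y_1]$. Let $\gamma$ be the supremum of $V-\alpha$ on its left side. A path to $(x,y_1)$ enters the cell through the left side, or through the bottom side at some $x'\le x$. Since $V$ is non-decreasing, \cref{l:separable} gives
\begin{align}
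V(x,y_1)&=\max\{V(x,y_0),\ V(x_0,y_1),\ U(x)\},\qquad\text{where}\label{e:top}\\
U(x)&=\beta(x,y_1)+\max\Bigl\{\gamma,\ \sup_{x_0\le x'\le x}\bigl(V(x',y_0)-\alpha(x',y_0)\bigr)\Bigr\}.\notag
\end{align}
Thus the top side depends on the left side only through the two numbers $\gamma$ and $V(x_0,y_1)$. A symmetric formula holds for the right side.

The \emph{grid} of a column consists of its two endpoints and of all $x$ in the column with $B(x)=T_j\pm\delta$ for some $j$. It has $\Oh(m)$ points. The grid of a row is defined symmetrically and has $\Oh(n)$ points.

\begin{lemma}\label{l:grid}
On every side of every cell, $V$ is convex between consecutive grid points. Consequently, $\gamma$ is attained at a grid point, and so is the supremum in $U(x)$ whenever $x$ is a grid point.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat horizontal sides. We use induction from the bottom of a column to its top. Let $\xi<\xi'$ be consecutive grid points. The function $V(\cdot,0)$ is affine on $[\xi,\xi']$.

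For the inductive step, $\alpha(\cdot,y_0)$ and $\beta(\cdot,y_1)$ are affine on $[\xi,\xi']$ by \cref{l:separable}. So $\varphi=V(\cdot,y_0)-\alpha(\cdot,y_0)$ is convex there. For $x\in[\xi,\xi']$ this implies
\[
\sup_{x'\le x}\varphi(x')=\max\Bigl\{\sup_{x'\le\xi}\varphi(x'),\ \varphi(x)\Bigr\},
\]
which is convex in $x$. By~\eqref{e:top}, $V(\cdot,y_1)$ is convex on $[\xi,\xi']$. The last claim follows because a convex function on a closed interval is largest at an endpoint.
\end{proof}

\begin{theorem}\label{t:partial}
The partial Fréchet similarity of two time series can be computed exactly in $\Oh(nm\log^2N)$ time.
\end{theorem}
\begin{proof}
For every column and every row we keep the structure of \cref{l:prefix} on its grid. Initially these store $V$ on the bottom and left boundary of $[0,X]\times[0,Y]$, where $V$ is the free length along the boundary. Building them takes $\Oh(nm\log N)$ time.

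We visit the cells row by row, from left to right. When we reach a cell, its column structure stores $V$ on the bottom side, and its row structure stores $V$ on the left side. We first read $\gamma$ and $V(x_0,y_1)$ from the row structure, and the two symmetric numbers from the column structure. A maximum of $V-\alpha$ is read by subtracting $\alpha$, calling \textsc{Max}, and adding $\alpha$ again. This is correct by \cref{l:grid}. We now describe the update of the column. The update of the row is symmetric.

Let $J$ be the set of $x$ for which the segment $\{x\}\times[y_0,y_1]$ contains a free point. It is empty, or it is an interval $[a,b]$ whose endpoints are grid points.
\begin{enumerate}
\item If $J=[a,b]$, let $\gamma'$ be the maximum of $\gamma$ and of $V(x,y_0)-\alpha(x,y_0)$ over $x_0\le x\le a$. Subtract $\alpha(\cdot,y_0)$ on $J$, call $\textsc{Raise}(J,\gamma')$, and add $\beta(\cdot,y_1)$ on $J$.
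\item Call $\textsc{Raise}([x_0,x_1],V(x_0,y_1))$.
\end{enumerate}
After the first step, the entry at a grid point $x$ is $U(x)$ if $x\in J$, and $V(x,y_0)$ otherwise. By~\eqref{e:top} it is at most $V(x,y_1)$. This remains true after the second step, because $V(\cdot,y_1)$ is non-decreasing. We check that equality then holds.
\begin{itemize}
\item Let $x\in J$. Then $\beta(x,y_1)\ge\alpha(x,y_0)$ by \cref{l:separable}, so $U(x)\ge V(x,y_0)$. Hence $V(x,y_1)=\max\{U(x),V(x_0,y_1)\}$.
\item Let $J=\emptyset$ or $x<a$. The box $[x_0,x]\times[y_0,y_1]$ has no free point. Hence $V(x,y_1)=\max\{V(x,y_0),V(x_0,y_1)\}$.
\item Let $x>b$. The box $[b,x]\times[y_0,y_1]$ has free points only on its left side. Hence $V(x,y_1)=\max\{V(x,y_0),V(b,y_1)\}$. The final entry at $b$ is $V(b,y_1)$ by the first case, and the final entries are non-decreasing.
\end{itemize}
In each case the final entry is at least the stated maximum. So the column structure now stores $V$ on the top side.

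Each cell needs $\Oh(1)$ operations. Each structure has $\Oh(N)$ positions and receives $\Oh(N)$ operations, so each operation takes $\Oh(\log^2N)$ time. After the last cell we read $V(X,Y)$.
\end{proof}

By \cref{c:lower}, the exponent $2$ in \cref{t:shortcut,t:edit,t:partial} is optimal under OVH. That lower bound does not cover the shortcut distance when the number of shortcuts is always unbounded, and a subquadratic algorithm for this case may exist. Our proofs are specific to dimension one. Whether the edit distance, or the partial similarity under the $L_1$ norm, can be computed in near-quadratic time in the plane is not answered here.

\begin{thebibliography}{99}

\bibitem{AG95}
H.~Alt and M.~Godau.
\newblock Computing the Fréchet distance between two polygonal curves.
\newblock {\em International Journal of Computational Geometry and Applications}, 5:75--91, 1995.

\bibitem{BD24}
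L.~Blank and A.~Driemel.
\newblock Range reporting for time series via rectangle stabbing.
\newblock arXiv:2401.03762, 2024.

\bibitem{BGMW23}
I.~Boneh, S.~Golan, S.~Mozes, and O.~Weimann.
\newblock Near-optimal dynamic time warping on run-length encoded strings.
\newblock arXiv:2302.06252, 2023.

\bibitem{BDNP22}
K.~Bringmann, A.~Driemel, A.~Nusser, and I.~Psarros.
\newblock Tight bounds for approximate near neighbor searching for time series under the Fréchet distance.
\newblock In {\em Proc.\ SODA}, pages 517--550, 2022.

\bibitem{BBW09}
K.~Buchin, M.~Buchin, and Y.~Wang.
\newblock Exact algorithms for partial curve matching via the Fréchet distance.
\newblock In {\em Proc.\ SODA}, pages 645--654, 2009.

\bibitem{BOS19}
K.~Buchin, T.~Ophelders, and B.~Speckmann.
\newblock SETH says: Weak Fréchet distance is faster, but only if it is continuous and in one dimension.
\newblock In {\em Proc.\ SODA}, pages 2887--2901, 2019.

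\bibitem{BDS14}
M.~Buchin, A.~Driemel, and B.~Speckmann.
\newblock Computing the Fréchet distance with shortcuts is NP-hard.
\newblock In {\em Proc.\ SoCG}, 2014. arXiv:1307.2097.

\bibitem{BP22}
M.~Buchin and L.~Plätz.
\newblock The $k$-outlier Fréchet distance.
\newblock Preprint, 2022.

\bibitem{CGKMU19}
R.~Clifford, P.~Gawrychowski, T.~Kociumaka, D.~P. Martin, and P.~Uznański.
\newblock RLE edit distance in near optimal time.
\newblock arXiv:1905.01254, 2019.

\bibitem{CD22}
J.~Conradi and A.~Driemel.
\newblock On computing the $k$-shortcut Fréchet distance.
\newblock arXiv:2202.11534, 2022.

\bibitem{DGMSS14}
J.-L. De~Carufel, A.~Gheibi, A.~Maheshwari, J.-R. Sack, and C.~Scheffer.
\newblock Similarity of polygonal curves in the presence of outliers.
\newblock {\em Computational Geometry}, 47:625--641, 2014.

\bibitem{DH13}
A.~Driemel and S.~Har-Peled.
\newblock Jaywalking your dog: Computing the Fréchet distance with shortcuts.
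\newblock {\em SIAM Journal on Computing}, 42(5):1830--1866, 2013.

\bibitem{Elm10}
A.~Elmasry.
\newblock The longest almost-increasing subsequence.
\newblock {\em Information Processing Letters}, 110(16):655--658, 2010.

\bibitem{FNPR24}
E.~Fox, A.~Nayyeri, J.~J. Perry, and B.~Raichel.
\newblock Fréchet edit distance.
\newblock In {\em Proc.\ SoCG}, 2024. arXiv:2403.12878.

\bibitem{FJ84}
G.~N. Frederickson and D.~B. Johnson.
\newblock Generalized selection and ranking: Sorted matrices.
\newblock {\em SIAM Journal on Computing}, 13(1):14--30, 1984.

\bibitem{OvL81}
M.~H. Overmars and J.~van Leeuwen.
\newblock Maintenance of configurations in the plane.
\newblock {\em Journal of Computer and System Sciences}, 23(2):166--204, 1981.

\bibitem{KKLMW19}
M.~van~de Kerkhof, I.~Kostitsyna, M.~Löffler, M.~Mirzanezhad, and C.~Wenk.
\newblock Global curve simplification.
\newblock In {\em Proc.\ ESA}, 2019.

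\end{thebibliography}
\end{document}
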